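\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of Computationally Efficient Correlation Decay\\ in Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Li, Lu and Yin [SODA 12]: if an anti-ferromagnetic two-state spin system lies strictly inside the uniqueness region for all real degrees $d\ge1$, then it has computationally efficient correlation decay, and its partition function has an FPTAS on arbitrary graphs.

The proof rests on one identity. In doubly logarithmic coordinates, the rate at which the tree recursion contracts at \emph{any} point is the derivative at the \emph{fixed} point of a regular tree of some real degree. So the uniqueness condition is already the contraction estimate that is needed. There is no symmetrization, no critical degree and no function to maximize. In a separate section, two tangent lines close the gap between real and integer degrees.
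\end{abstract}

\section{Introduction}
Two-state spin systems are among the basic models of approximate counting. Given a graph $G=(V,E)$, a configuration $\sigma:V\to\{0,1\}$ colors each vertex blue ($0$) or green ($1$). Edges are weighted by a matrix $A$, and the partition function is
\[
Z_A(G)=\sum_{\sigma}\prod_{(u,v)\in E}A_{\sigma(u),\sigma(v)},
\qquad
A=\begin{bmatrix}\beta&1\\1&\gamma\end{bmatrix},\quad \beta,\gamma\ge0 .
\]
When $\beta\gamma>1$, randomized algorithms approximate $Z_A(G)$ in polynomial time~\cite{JS93,GJP03}. When $\beta,\gamma\le1$, approximation is hard apart from two trivial points~\cite{GJP03}. Up to exchanging the colors, the nontrivial region that remains is $0\le\beta<1<\gamma<1/\beta$.

In this region Li, Lu and Yin~\cite{LLY12} found a deterministic fully polynomial-time approximation scheme (FPTAS) for all $\gamma$ above a uniqueness threshold $\Gamma(\beta)$. It needs no bound on the degrees, because correlations decay exponentially in a tree metric whose balls grow only exponentially. They called this property \emph{computationally efficient correlation decay}. Most of their paper is spent on deriving it from the uniqueness condition.

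\subsection{Main results}
We reprove the three main theorems of~\cite{LLY12} for the whole range $0\le\beta<1$, $\Gamma(\beta)<\gamma<1/\beta$: computationally efficient correlation decay on trees, exponential correlation decay on graphs, and the FPTAS. The decay rate comes out explicitly as
\[
\alpha=\frac{1+\Gamma(\beta)}{1+\gamma}.
\]
The only result we quote is Weitz's self-avoiding walk tree, which carries the statements from trees to graphs, as it does in~\cite{LLY12}.

The threshold $\Gamma(\beta)$ is defined through real degrees. It can be lowered slightly by using integer degrees only, as shown in~\cite{LLY12} for $\beta=0$ and in~\cite{LLY13} in general. Section~\ref{sec:integer} gives a short proof of this as well. The main proof does not depend on that section.

\subsection{Technical contributions}
Uniqueness concerns fixed points on regular trees, whereas correlation decay concerns arbitrary inputs on arbitrary trees. The proof in~\cite{LLY12} bridges the two by finding a critical degree $D$, deriving identities at $D$, and building a potential function from $D$. A concavity argument then makes all inputs equal, and the resulting function of two variables is maximized. The simplest complete proof we know of is the later one in~\cite{LLY13}. It dispenses with $D$, but still differentiates a multivariate recursion, symmetrizes, and solves a maximization problem for each degree. We replace these steps by two observations.

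\begin{enumerate}
\item After taking logarithms, a vertex adds up positive messages from its children and applies a function $\psi$ of one variable to the sum $s$. Adding positive numbers does not increase their relative error. Hence only $\kappa(s)=s|\psi'(s)|/\psi(s)$ matters, the factor by which $\psi$ scales relative errors.

\item Every $s>0$ is a fixed point of $s\mapsto d\psi(s)$ for some real $d$, namely $d=s/\psi(s)$. The uniqueness condition for this $d$ reads $d|\psi'(s)|\le1$, which is exactly $\kappa(s)\le1$.
\end{enumerate}
Large degrees take care of themselves: many children make $s$ large, and then $\kappa(s)$ is exponentially small.

\subsection{Related works}
Counting by correlation decay goes back to Weitz~\cite{Weitz06} and to Bandyopadhyay and Gamarnik~\cite{BG08}. Anti-ferromagnetic systems with external fields are treated in~\cite{SST14,LLY13}, and Sly and Sun~\cite{SS14} prove hardness in the non-uniqueness region. Yin and Zhang~\cite{YZ26} recently removed degree restrictions for the hardcore and Ising models by a different method, with parameters that depend on the maximum degree.

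Two papers are close to our argument. The first observation above is essentially due to Guo and Lu~\cite{GL18}, who use a truncated form of the potential $\ln\ln(\lambda/R)$ to avoid symmetrization for \emph{ferromagnetic} systems with field $\lambda$. Their key inequality is the ferromagnetic counterpart of $\kappa\le1$. (Measuring relative errors of positive vectors is older still: it is Thompson's metric~\cite{Thompson63}.) Li and Xie~\cite{LX21} use the same additive messages to prove zero-freeness up to the real-degree threshold, which gives a quasi-polynomial algorithm on arbitrary graphs. To first order, the invariance of their complex region is the inequality $\kappa<1$, and they obtain it by minimizing an auxiliary function and analyzing the critical degree. So neither the coordinates nor the inequality are new. Our contribution is the second observation, which makes the inequality a restatement of the hypothesis, together with the tangent-line argument of Section~\ref{sec:integer}. The $M$-based depth, the induction on it and its use in the algorithm all come from~\cite{LLY12}.

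\section{Definitions and Statements of Results}
Throughout, $0\le\beta<1\le\gamma$ and $\beta\gamma<1$, with $1/\beta=\infty$ when $\beta=0$. Graphs are finite. The \emph{Gibbs measure} gives each configuration a probability proportional to its weight. A configuration $\sigma_\Lambda$ on $\Lambda\subseteq V$ \emph{fixes} the vertices of $\Lambda$ and leaves the others \emph{free}. We condition only on configurations of positive probability. Let $p_v^{\sigma_\Lambda}$ be the conditional probability that $v$ is blue, and let $R_{G,v}^{\sigma_\Lambda}=p_v^{\sigma_\Lambda}/(1-p_v^{\sigma_\Lambda})$.

In a rooted tree $T$, write $R_v$ for this ratio in the subtree rooted at $v$. Then $R_v=\infty$ if $v$ is fixed to blue and $R_v=0$ if $v$ is fixed to green. If $v$ is free with children $v_1,\dots,v_d$, summing over the color of each child gives
\begin{equation}\label{eq:recursion}
R_v=\prod_{i=1}^d\frac{\beta R_{v_i}+1}{R_{v_i}+\gamma},
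\end{equation}
where a child with $R_{v_i}=\infty$ contributes $\beta$. Each factor lies in $[\beta,1/\gamma]$, so $R_v\in[0,1]$ for every free $v$. The value at the root is denoted $R_T^{\sigma_\Lambda}$.

For real $d>0$, the decreasing function $f_d(x)=\big(\frac{\beta x+1}{x+\gamma}\big)^d$ has a unique positive fixed point $\hat x_d$, and
\[
|f_d'(\hat x_d)|=d\,h(\hat x_d),\qquad\text{where}\quad
h(x)=\frac{(1-\beta\gamma)x}{(\beta x+1)(x+\gamma)}\le\min\{1,x\}.
\]

\begin{definition}
The \emph{uniqueness threshold} is
\[
\Gamma(\beta)=\inf\big\{\gamma\in[1,1/\beta)\ \big|\ d\,h(\hat x_d)\le1\text{ for all real }d\ge1\big\}.
\]
\end{definition}
In~\cite{LLY12} the infimum ranges over all $\gamma\ge1$. This gives the same condition $\Gamma(\beta)<\gamma<1/\beta$.

\begin{definition}
Let $M\ge2$ and $L\ge0$. The \emph{$M$-based depth} $L_M$ in a rooted tree is $0$ at the root, and grows by $\lceil\log_M(d+1)\rceil$ from a vertex with $d$ children to each child. The ball $B_M(L)$ consists of the vertices with $L_M(v)\le L$. Adding their children gives the \emph{closed ball} $B_M^*(L)$.
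\end{definition}

Two trees with configurations \emph{agree on $B_M^*(L)$} if their closed balls are the same rooted tree, with the same vertices fixed to the same colors. A vertex has either all or none of its children in the closed ball, so the two trees then have the same $M$-based depths there.

\begin{theorem}[Computationally efficient correlation decay]\label{thm:decay}
Let $0\le\beta<1$ and $\Gamma(\beta)<\gamma<1/\beta$. There are constants $M\ge2$, $K\ge1$ and $\alpha\in(0,1)$, depending only on $\beta$ and $\gamma$, such that whenever $(T,\sigma_\Lambda)$ and $(T',\tau_{\Lambda'})$ have free roots and agree on $B_M^*(L)$,
\[
\big|R_T^{\sigma_\Lambda}-R_{T'}^{\tau_{\Lambda'}}\big|\le K\alpha^L.
\]
\end{theorem}
If the root is fixed, the two ratios are trivially the same. The statement in~\cite{LLY12} is the case $T=T'$, $\Lambda=\Lambda'$. Allowing two trees costs nothing and shortens the analysis of the algorithm.

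\begin{theorem}\label{thm:ssm}
Let $0\le\beta<1$ and $\Gamma(\beta)<\gamma<1/\beta$. In any graph, if $\sigma_\Lambda$ and $\tau_\Lambda$ differ only on $\Delta\subseteq\Lambda$, then $|p_v^{\sigma_\Lambda}-p_v^{\tau_\Lambda}|=O(\alpha^{\mathrm{dist}(v,\Delta)})$, with an implied constant depending only on $\beta$ and $\gamma$.
\end{theorem}

\begin{theorem}\label{thm:fptas}
Let $0\le\beta<1$ and $\Gamma(\beta)<\gamma<1/\beta$. There is a deterministic algorithm that, given any graph $G$ and $\epsilon\in(0,1)$, approximates $Z_A(G)$ within a factor $1\pm\epsilon$ in time $\mathrm{poly}(|G|,1/\epsilon)$.
\end{theorem}

Exchanging the colors gives the same results with $\beta$ and $\gamma$ interchanged. Section~\ref{sec:fptas} deduces Theorems~\ref{thm:ssm} and~\ref{thm:fptas} from Theorem~\ref{thm:decay} in the standard way. Sections~\ref{sec:threshold} and~\ref{sec:decay} prove Theorem~\ref{thm:decay}.

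\section{From Trees to an FPTAS}\label{sec:fptas}
Order the vertices of $G$. The nodes of the tree $T_{\mathrm{SAW}}(G,v)$ are the self-avoiding walks from $v$, together with their extensions by one edge that closes a cycle. The parent of a walk is obtained by deleting its last step. A walk that closes a cycle $u\to u_1\to\dots\to u_k\to u$ is a leaf, fixed to blue if $u_1>u_k$ and to green otherwise. Given $\sigma_\Lambda$, a self-avoiding walk ending at $u\in\Lambda$ is fixed to $\sigma_\Lambda(u)$.

\begin{theorem}[Weitz~\cite{Weitz06}]\label{thm:weitz}
For $v\notin\Lambda$, the recursion~\eqref{eq:recursion} on $T_{\mathrm{SAW}}(G,v)$ gives the value $R_{G,v}^{\sigma_\Lambda}$ at the root.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ssm}]
We may assume that $v$ is free and $\ell=\mathrm{dist}(v,\Delta)\ge2$. The two configurations induced on $T_{\mathrm{SAW}}(G,v)$ differ only at depth $\ell$ or more. Since $L_M$ is at least the ordinary depth, they agree on $B_M^*(\ell-2)$. The map $R\mapsto R/(1+R)$ is $1$-Lipschitz on $[0,1]$, so $|p_v^{\sigma_\Lambda}-p_v^{\tau_\Lambda}|\le K\alpha^{\ell-2}$.
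\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Let $V=\{v_1,\dots,v_n\}$, and let $R_i$ be the ratio at $v_i$ given that $v_1,\dots,v_{i-1}$ are green. The all-green configuration has weight $\gamma^{|E|}$ and probability $\prod_i(1+R_i)^{-1}$. Hence
\[
Z_A(G)=\gamma^{|E|}\prod_{i=1}^n(1+R_i).
\]
Take $L=\lceil\log_{1/\alpha}(2Kn/\epsilon)\rceil$. For each $i$, build only the closed ball $B_M^*(L)$ of $T_{\mathrm{SAW}}(G,v_i)$, regard it as a tree $T'$, and evaluate~\eqref{eq:recursion} on it. By Theorems~\ref{thm:decay} and~\ref{thm:weitz}, the result $\widetilde R_i\ge0$ is within $\epsilon/(2n)$ of $R_i$. So $\gamma^{|E|}\prod_i(1+\widetilde R_i)$ is within a factor $e^{\pm\epsilon/2}$ of $Z_A(G)$, which is enough.

For the running time, $|B_M(L)|\le M^L$ by induction on the tree. Indeed, either the ball is just the root, or the root has $d\ge1$ children with $k=\lceil\log_M(d+1)\rceil\le L$, and the ball has at most $1+dM^{L-k}\le(d+1)M^{L-k}\le M^L$ vertices. Thus each closed ball has at most $nM^L=\mathrm{poly}(n,1/\epsilon)$ nodes, and each node takes polynomially many operations.
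\end{proof}

\section{The uniqueness condition as a contraction}\label{sec:threshold}
Define the \emph{message} of a ratio $x\in[0,\infty]$, and the function $\psi$, by
\[
m(x)=\ln\frac{x+\gamma}{\beta x+1},\qquad \psi(s)=m(e^{-s}).
\]
We have $m'(x)=\frac{1-\beta\gamma}{(\beta x+1)(x+\gamma)}>0$. So $m$ increases from $m(0)=\ln\gamma\ge0$ to $m(\infty)=\ln(1/\beta)$, and $\psi'(s)=-h(e^{-s})$. For $s>0$ let
\[
\kappa(s)=-\frac{\mathrm{d}\ln\psi(s)}{\mathrm{d}\ln s}=\frac{s}{\psi(s)}\,h(e^{-s}).
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:identity}
Let $s>0$ and $d=s/\psi(s)$. Then $\kappa(s)=d\,h(\hat x_d)$.
\end{lemma}
\begin{proof}
Since $f_d(e^{-s})=e^{-d\psi(s)}=e^{-s}$, we have $\hat x_d=e^{-s}$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $\Gamma(\beta)<\gamma<1/\beta$ and $\alpha=\frac{1+\Gamma(\beta)}{1+\gamma}<1$. Then for all $s>0$,
\[
\kappa(s)\le\min\Big\{\alpha,\ \frac{e^{-s/2}}{\ln\gamma}\Big\}.
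\]
\end{lemma}
\begin{proof}
Let $\gamma_0\in[1,\gamma)$ belong to the set that defines $\Gamma(\beta)$, and let $\kappa_0$ be the function $\kappa$ for the parameters $(\beta,\gamma_0)$. Lemma~\ref{lem:identity} gives $\kappa_0(s)\le1$. For $d\ge1$ this is the choice of $\gamma_0$, and for $d<1$ it follows from $h\le1$.

Now keep $s$ and $x=e^{-s}<1$ fixed in
\[
\kappa(s)=\frac{sx}{\beta x+1}\cdot\frac{1-\beta\gamma}{\psi(s)}\cdot\frac1{x+\gamma}.
\]
The first factor does not involve $\gamma$, and the second decreases with $\gamma$. Therefore
\[
\kappa(s)\le\frac{x+\gamma_0}{x+\gamma}\,\kappa_0(s)\le\frac{1+\gamma_0}{1+\gamma}.
\]
Taking the infimum over $\gamma_0$ gives the first bound. The second follows from $\psi(s)\ge\ln\gamma>0$ and $s\,h(e^{-s})\le se^{-s}\le e^{-s/2}$.
\end{proof}

\section{Computationally Efficient Correlation Decay}\label{sec:decay}
Let $\alpha$ be as in Lemma~\ref{lem:kappa}, and for integers $d\ge1$ put $\alpha_d=\min\{\alpha,\gamma^{-d/2}/\ln\gamma\}$. As $d$ grows, $\alpha_d$ decays exponentially while $\alpha^{\lceil\log_2(d+1)\rceil}$ decays polynomially. So there is an integer $M\ge2$ with $\alpha_d\le\alpha^{\lceil\log_2(d+1)\rceil}$ for all $d\ge M$. It follows that
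\begin{equation}\label{eq:M}
\alpha_d\le\alpha^{\lceil\log_M(d+1)\rceil}\qquad\text{for all integers }d\ge1,
\end{equation}
because the exponent equals $1$ when $d<M$.

Consider two trees with configurations that agree on $B_M^*(L)$, and let $R_v$ and $R_v'$ be their ratios. We use the potential
\[
\varphi(x)=\ln m(x),\qquad x\in[0,1].
\]
Since $\gamma>1$, it has a continuous positive derivative on $[0,1]$. For $v\in B_M^*(L)$, let $\delta_v=|\varphi(R_v)-\varphi(R_v')|$ if $v$ is free and $\delta_v=0$ if $v$ is fixed.

\begin{lemma}\label{lem:step}
If $v\in B_M(L)$ is free and has children $v_1,\dots,v_d$ with $d\ge1$, then $\delta_v\le\alpha_d\max_i\delta_{v_i}$.
\end{lemma}
\begin{proof}
If $\beta=0$ and some child is fixed to blue, then $R_v=R_v'=0$ and $\delta_v=0$. Otherwise the sums
\[
s=\sum_{i=1}^d m(R_{v_i}),\qquad s'=\sum_{i=1}^d m(R_{v_i}')
\]
are finite and at least $d\ln\gamma$. Let $\delta=\max_i\delta_{v_i}$. Corresponding terms of the two sums are within a factor $e^{\delta}$ of each other, so $|\ln s-\ln s'|\le\delta$. By~\eqref{eq:recursion}, $R_v=e^{-s}$ and $R_v'=e^{-s'}$. By Lemma~\ref{lem:kappa}, $\kappa\le\alpha_d$ on $[d\ln\gamma,\infty)$. The Mean Value Theorem for $t\mapsto\ln\psi(e^t)$ now gives
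\[
\delta_v=|\ln\psi(s)-\ln\psi(s')|\le\alpha_d\,|\ln s-\ln s'|\le\alpha_d\,\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $C=\varphi(1)-\varphi(0)$, so that $\delta_v\le C$ always. We show, from the leaves upwards, that
\[
\delta_v\le C\alpha^{L-L_M(v)}\qquad\text{for all }v\in B_M^*(L).
\]
If $L_M(v)>L$, the right side exceeds $C$. If $v\in B_M(L)$ is fixed or has no children, then $\delta_v=0$. Otherwise $v\in B_M(L)$ is free and has $d\ge1$ children, each of $M$-based depth $L_M(v)+k$, where $k=\lceil\log_M(d+1)\rceil$. Lemma~\ref{lem:step} and~\eqref{eq:M} give $\delta_v\le\alpha^k\cdot C\alpha^{L-L_M(v)-k}$, as required.

At the root $r$ we obtain $|R_r-R_r'|\le\delta_r/c\le(C/c)\,\alpha^L$, where $c=\inf_{(0,1]}\varphi'>0$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:decay}, \ref{thm:ssm} and~\ref{thm:fptas}.

\section{A tight analysis for integer degrees}\label{sec:integer}
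Define $\Gamma^*(\beta)\le\Gamma(\beta)$ in the same way as $\Gamma(\beta)$, but with $d$ restricted to integers.

\begin{theorem}[\cite{LLY12} for $\beta=0$, \cite{LLY13} in general]\label{thm:integer}
Theorems~\ref{thm:decay}, \ref{thm:ssm} and~\ref{thm:fptas} hold with $\Gamma^*(\beta)$ in place of $\Gamma(\beta)$.
\end{theorem}

Lemma~\ref{lem:identity} needs real degrees, so here we use the potential of~\cite{LLY13}. We write it in terms of $\sqrt h$, following Chen, Liu and Vigoda~\cite{CLV23}. The contraction bound we reach is that of~\cite{LLY13}, but the next lemma replaces both its symmetrization and its maximization.

\begin{lemma}\label{lem:tangent}
Let $d\ge1$ be an integer with $d\,h(\hat x_d)\le1$. Let $x_1,\dots,x_d\ge0$, where $x_i=\infty$ is allowed if $\beta>0$, with $h(\infty)=0$. Then $x=\prod_i\frac{\beta x_i+1}{x_i+\gamma}$ satisfies
\[
h(x)\sum_{i=1}^d h(x_i)\le h(\hat x_d).
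\]
\end{lemma}
\begin{proof}
Let
\[
P(y)=\frac{1+\beta\gamma-\gamma e^{-y}-\beta e^{y}}{1-\beta\gamma},\qquad
Q(s)=\frac{1+\beta\gamma+\gamma e^{s}+\beta e^{-s}}{1-\beta\gamma}.
\]
Clearly $P$ is concave, $Q$ is convex, and $h(e^{-s})=1/Q(s)$. The numerator of $P$ is $(1-\gamma e^{-y})(1-\beta e^y)$, and at $y=m(z)$ these factors are $\frac{(1-\beta\gamma)z}{z+\gamma}$ and $\frac{1-\beta\gamma}{\beta z+1}$. Hence $P(m(z))=h(z)$, and so $P(\psi(s))=1/Q(s)$. Differentiating and using $\psi'=-1/Q$ gives
\[
P'(\psi(s))=Q'(s)/Q(s).
\]
Put $\hat h=h(\hat x_d)$ and $\hat s=-\ln\hat x_d$, so that $\hat s=d\psi(\hat s)$ and $\hat h\,Q(\hat s)=1$. Put $s=-\ln x=\sum_i m(x_i)$. We apply the tangent to $P$ at $\psi(\hat s)$, then $d\hat h\le1$, then the tangent to $Q$ at $\hat s$:
\[
\sum_{i=1}^d h(x_i)
\le d\hat h+\hat h\,Q'(\hat s)(s-\hat s)
\le\hat h\,\big(Q(\hat s)+Q'(\hat s)(s-\hat s)\big)
\le\hat h\,Q(s)=\frac{\hat h}{h(x)}. \qedhere
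\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Let $\Gamma^*(\beta)<\gamma<1/\beta$, and redefine
\[
\alpha_d=\sqrt{d\,h(\hat x_d)},\qquad \alpha=\sup_{d=1,2,\dots}\alpha_d,\qquad
\varphi(x)=\int_0^x\frac{\sqrt{h(z)}}{z}\,\mathrm{d}z .
\]
As noted in~\cite{LLY12}, $d\,h(\hat x_d)$ strictly decreases with $\gamma$. Indeed, raising $\gamma$ lowers $f_d$ and hence $\hat x_d$, and $h(\hat x_d)=(\hat x_d^{1/d}-\beta)\cdot\frac{\hat x_d}{\beta\hat x_d+1}$ is a product of two positive factors that increase with $\hat x_d$. Thus every $\alpha_d<1$. Also $\alpha_d^2\le d\hat x_d\le d\gamma^{-d}$ decays exponentially. So $\alpha<1$, and~\eqref{eq:M} holds for some $M$ as before. Since $h(z)\le z$, the function $\varphi$ is finite and continuous on $[0,1]$, and $\inf_{(0,1]}\varphi'=\varphi'(1)>0$. The proof of Theorem~\ref{thm:decay} therefore applies once we reprove Lemma~\ref{lem:step}.

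Again $\delta_v=0$ if $\beta=0$ and some child is fixed to blue. Otherwise, for $t\in[0,1]$, let $x_i(t)$ go from $R_{v_i}$ to $R_{v_i}'$. It is constant if the two are equal, and if not, $\varphi(x_i(t))$ is linear in $t$. For $0<t<1$, each moving $x_i$ is positive and $\ln x_i$ has speed $\delta_{v_i}/\sqrt{h(x_i)}$. Let $x(t)$ be the product in Lemma~\ref{lem:tangent}. Since $\partial\ln x/\partial\ln x_i=-h(x_i)$, the chain rule, the Cauchy--Schwarz inequality and Lemma~\ref{lem:tangent} give
\[
\Big|\frac{\mathrm{d}}{\mathrm{d}t}\varphi(x(t))\Big|
\le\sum_{i=1}^d\sqrt{h(x)h(x_i)}\;\delta_{v_i}
\le\Big(d\,h(x)\sum_{i=1}^d h(x_i)\Big)^{1/2}\max_i\delta_{v_i}
\le\alpha_d\max_i\delta_{v_i}.
\]
As $x(0)=R_v$ and $x(1)=R_v'$, we conclude that $\delta_v\le\alpha_d\max_i\delta_{v_i}$.
\end{proof}

\section{Open Questions}
Our arguments need a positive distance from the threshold, and the exponent in our running time bound grows as this distance shrinks. At criticality, polynomial mixing of the Glauber dynamics is known on regular graphs~\cite{CJMYZ26}. We do not know whether there is an FPTAS on arbitrary graphs at $\gamma=\Gamma^*(\beta)$.

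Lemma~\ref{lem:identity} uses nothing about $\psi$ except that it is positive and differentiable and acts on a sum of scalar messages. With three or more states the messages are vectors, and one real degree can no longer turn every point into a fixed point. Is there a natural larger family of regular trees that can?

\end{document}
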